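\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\hth}{H_\mathrm{th}}
\newcommand{\hneck}{H_\mathrm{neck}}
\newcommand{\htrig}{H_\mathrm{trig}}
\newcommand{\hmin}{H_\mathrm{min}}
\newcommand{\Uin}{U_\mathrm{in}}
\newcommand{\Uout}{U_\mathrm{out}}
\newcommand{\tdisc}{T_\mathrm{disc}}
\newcommand{\dist}{\operatorname{dist}}

\title[Surgery for flows with generic singularities]{A short proof that mean curvature flows with generic singularities are approximated by flows with surgery}
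\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Daniels-Holgate's theorem that the Haslhofer--Kleiner surgery algorithm can be run to extinction from any closed hypersurface whose weak flow has only spherical and neck-pinch singularities, and that the resulting flows converge to the weak flow. Stability under surgery follows from one continuity argument for the curvature of the largest tangent balls. The necks are found on shortest paths.
\end{abstract}

\maketitle

\section{Introduction}

A closed hypersurface moving by mean curvature becomes singular in finite time. One can pass through the singularities with a weak solution, or avoid them by cutting thin necks and gluing in caps. For 2-convex hypersurfaces, flows with surgery were constructed by Huisken--Sinestrari \cite{HS}, Brendle--Huisken \cite{BH} and Haslhofer--Kleiner \cite{HK}. Lauer \cite{Lau} and Head \cite{Head} proved that such flows converge to the weak solution as the surgery scale shrinks.

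Haslhofer and Kleiner proved their estimates locally, with a view to flows that are mean convex only near their singularities, and Mramor \cite{Mra} carried out surgery in 2-convex regions of more general hypersurfaces. Choi--Haslhofer--Hershkovits \cite{CHH} and Choi--Haslhofer--Hershkovits--White \cite{CHHW} then showed that every flow is 2-convex and noncollapsed near a neck-pinch. Building on this, Daniels-Holgate \cite{DH} constructed a flow with surgery from any hypersurface whose weak flow has only spherical and neck-pinch singularities. His theorem is the subject of this paper.

Other approaches have appeared since. Haslhofer \cite{Has} treats mean convex surfaces by a compactness theorem that mixes weak and smooth limits. Sz\'ekelyhidi \cite{Sz1,Sz2} perturbs the flow so that it changes topology through nondegenerate singularities, and Bamler--Schulze--Wang \cite{BSW} resolve cylindrical singularities by Morse-theoretic ones. These works concern either mean convex flows or other kinds of approximation.

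The difficulty is that the first surgery changes the whole future of the flow. With no global curvature condition, the modified flow might form singularities that surgery cannot handle, so one must prove that it stays smoothly close to the weak flow. In \cite{DH} this is done with barriers made from nearby weak flows, a pseudolocality theorem for flows with surgery that is iterated along paths, and the compactness theory of Brakke flows. The existence proof of \cite{HK} is then applied in one component of a neighbourhood of the singular set after another.

\subsection{Overview}
Throughout, $n\geq2$, $M^n\subset\R^{n+1}$ is a closed, smoothly embedded hypersurface, and $\M$ is a unit-regular, cyclic (mod 2) integral Brakke flow starting from $M$. Its singular set is denoted by $\Sing$.

\begin{defn}
A singular point is \emph{spherical} if it has a shrinking sphere of multiplicity one as a tangent flow. It is a \emph{neck-pinch} if it has a shrinking cylinder $\mathbb{S}^{n-1}\times\R$ of multiplicity one as a tangent flow.
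\end{defn}

We assume that every point of $\Sing$ is of one of these two types.

The surgery algorithm depends on a neck quality $\delta$ and on three curvatures $\HH=(\hth,\hneck,\htrig)$, where $\hth<\hneck<\htrig$. The flow stops when $\max|H|=\htrig$, necks of curvature $\hneck$ are replaced by caps, and components with $|H|>\hth$ are discarded. A run of the algorithm from $M$ is called a \emph{$(\delta,\HH)$-flow}; see Definition \ref{def:flow}. We write $\HH>\Theta$ if $\htrig/\hneck>\Theta$ and $\hneck/\hth>\Theta$. We fix any $\delta\in(0,\bar\delta]$, where $\bar\delta>0$ depends only on $n$ and on the caps.

\begin{theorem}[Existence]\label{thm:exist}
There are $\hmin,\Theta<\infty$, depending only on $M$ and $\delta$, with the following property. If $\hth>\hmin$ and $\HH>\Theta$, then every $(\delta,\HH)$-flow can be continued until it vanishes, and every continuation vanishes in finite time, after finitely many surgeries. At each stopping time one can operate on a minimal collection of necks separating $\{|H|=\htrig\}$ from $\{|H|\leq\hth\}$.
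\end{theorem}

\begin{theorem}[Convergence]\label{thm:conv}
As $\hth\to\infty$, these flows converge to $\M$ in the Hausdorff sense in space-time. Away from $\Sing$ the convergence is locally smooth with multiplicity one. In particular, surgeries accumulate only at $\Sing$.
\end{theorem}

The main theorem of \cite{DH} is stated for \emph{weak} flows with surgery, which are allowed to become singular; see Remark \ref{rem:weak}. It follows in that form as well.

\begin{corollary}\label{cor:weak}
There are $\hmin,\Theta<\infty$ such that every weak $(\boldsymbol\alpha,\delta,\HH)$-flow with $\hth>\hmin$ and $\HH>\Theta$ is a smooth flow with surgery. It satisfies $|H|\leq\htrig$ everywhere and vanishes in finite time.
\end{corollary}

The proof is built around the reciprocal $\kappa$ of the largest radius of a pair of empty tangent balls. We cover space-time by a neighbourhood $U$ of $\Sing$ and an open set $V$ away from $\Sing$, and assume for the time being that the flow with surgery satisfies
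\[
\kappa\leq 2Q\ \text{ in } V,\qquad \lambda_1+\lambda_2\geq\alpha\kappa\ \text{ in } U .
\]
Barriers keep the flow near $\M$. The two inequalities then give a bound for $\kappa$ near each regular point of $\M$. A bound for $\kappa$ excludes both high curvature and multiple sheets, so the flow is smoothly close to $\M$ there. This improves the first inequality, and improves the second on $\partial U$. The maximum principle carries the latter improvement into $U$. Hence the inequalities never fail. Finally, a shortest path from high to low curvature blows up to a line, and this produces the necks.

We rely on the same two deep inputs as \cite{DH}: the description of $\M$ near its singularities \cite{CHH,CHHW,HW} and the local estimates of \cite{HK}. We need no pseudolocality, no limits of Brakke flows, no perturbed flows and no induction over the components of $U$. Nor do we need the existence theorem, the canonical neighbourhood theorem or the analysis of the evolving cap from \cite{HK}. No result of \cite{DH} is used, and we do not revisit its topological application.

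Several ideas are borrowed. The barrier argument is Lauer's \cite{Lau}, in the two-sided form introduced in \cite{DH}. The plan of controlling the flow on the boundary of a neighbourhood of $\Sing$ and applying the maximum principle inside is also from \cite{DH}. The differential inequality for $\kappa$ is due to Andrews \cite{And} and Andrews--Langford--McCoy \cite{ALM}. Lemma \ref{lem:blowup} adapts part of the proof of the canonical neighbourhood theorem in \cite{HK}. Improving an a priori assumption by compactness, and finding necks along minimising geodesics, are familiar from Perelman's work \cite{Per}.

\subsection{Organisation}
Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:def} defines the flows with surgery and the two inequalities. Section \ref{sec:stab} shows that the inequalities always hold. Section \ref{sec:exist} finds the necks and proves the theorems.

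\section{Preliminaries}\label{sec:prelim}

Space-time is $\R^{n+1}\times[0,\infty)$ with the Euclidean distance, and $P(x,t,r)=B(x,r)\times(t-r^2,t]$. Closed hypersurfaces are embedded, and may be disconnected or empty. The principal curvatures $\lambda_1\leq\dots\leq\lambda_n$ of a sphere are positive for the outward normal.

\begin{defn}
The \emph{ball curvature} of a hypersurface $N$ at a smooth point $x$ is
\[
\kappa(x)=\sup_{y\in N\setminus\{x\}}\frac{2\,|\langle x-y,\nu(x)\rangle|}{|x-y|^2}.
\]
Thus $1/\kappa(x)$ is the largest radius for which both open balls tangent to $N$ at $x$ are disjoint from $N$.
\end{defn}

Clearly $\kappa\geq|\lambda_i|$ for all $i$. If $\lambda_1+\lambda_2\geq\alpha\kappa$ with $\alpha>0$, then
\begin{equation}\label{eq:both}
H\geq\lambda_1+\lambda_2\geq\alpha\kappa\geq\tfrac{\alpha}{n}H .
\end{equation}
This one inequality therefore gives both $\alpha$-noncollapsing (the tangent balls of radius $\alpha/H$ are empty) and uniform 2-convexity. It obeys a local maximum principle.

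\begin{lemma}\label{lem:mp}
Let $\{N_t\}_{t\in[t_0,t_1]}$ be a smooth flow of closed hypersurfaces with a continuous unit normal. Let $G$ be open in space-time and let $a>0$. If $\lambda_1+\lambda_2\geq a\kappa$ holds in $\overline G\cap\{t=t_0\}$ and in $\partial G$, then it holds in $\overline G$.
\end{lemma}

\begin{proof}
Put $\mathcal J=\partial_t-\Delta-|A|^2$. The function $\kappa$ is continuous, and $\mathcal J\kappa\leq0$ in the viscosity sense by \cite[Theorem 2]{ALM}. That theorem requires no sign for $H$.

Let $C>\max|A|^2$, and suppose that $e^{-Ct}(\lambda_1+\lambda_2-a\kappa)$ has a negative minimum $-m$ over $\overline G$. It is attained at a point $X\in G$ with $t>t_0$. Extend the first two principal directions at $X$ to orthonormal fields $e_1,e_2$ by parallel transport, radially in space and then in time. The function $\psi=A(e_1,e_1)+A(e_2,e_2)$ satisfies $\psi\geq\lambda_1+\lambda_2$ with equality at $X$, and the evolution equation of $A$ gives $\mathcal J\psi(X)=0$. So $\psi+me^{Ct}$ touches $a\kappa$ from above at $X$. At that point
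\[
0\geq\mathcal J(\psi+me^{Ct})=(C-|A|^2)\,me^{Ct}>0,
\]
which is absurd.
\end{proof}

We identify $\M$ with its support, a compact subset of space-time with time slices $M_t$. It coincides with the smooth flow from $M$ for a short time. The set $\Sing$ is compact and has Hausdorff dimension at most one \cite{Whi,CM}. The regular points are dense in $\M$, because each singular point has a smooth tangent flow of multiplicity one.

Let $u$ solve the level set equation \cite{ES,CGG}, with initial value the signed distance to $M$, taken positive inside and truncated at $\pm1$. For $|a|<1$, the sets $\{u\geq a\}$ and $\{u\leq a\}$ move by the level set flow $F_t$. This flow preserves inclusions and commutes with translations. It agrees with the smooth flow for a region whose boundary is closed and evolves smoothly. Comparison with spheres shows that $F_{t+h}(C)$ lies within distance $\sqrt{2nh}$ of $F_t(C)$. By \cite[\S10]{Ilm}, $\M\subset\{u=0\}$.

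The \emph{outer} and \emph{inner} flows are the space-time boundaries $\partial\{u\geq0\}$ and $\partial\{u\leq0\}$. The \emph{discrepancy time} $\tdisc>0$ is the infimum of the times at which these two flows and $\{u=0\}$ do not all agree. The following is \cite[Theorems 1.7 and 1.9]{CHH} for $n=2$, and \cite[Theorems 1.17 and 1.19, Corollary 1.18]{CHHW} for $n\geq3$. Part (i) rests on \cite{HW}, and the spherical case of (ii) on \cite{Hui}.

\begin{theorem}\label{thm:chh}
\begin{enumerate}[(i)]
\item If $\tdisc<\infty$, then at time $\tdisc$ the outer flow has a backward singularity that is neither spherical nor a neck-pinch.
\item Let $X$ be a spherical or neck-pinch singularity of the outer flow before time $\tdisc$. Near $X$, one of the regions $\{u\geq0\}$, $\{u\leq0\}$ decreases in time. Given $\varepsilon>0$, at every regular point close enough to $X$ the flow rescaled by $|H|$ is $\varepsilon$-close in $C^{\lfloor1/\varepsilon\rfloor}(B_{1/\varepsilon})$ to a sphere, a cylinder, the bowl soliton or the ancient oval.
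\end{enumerate}
\end{theorem}

The four models are noncollapsed and uniformly 2-convex. So there is $\alpha_0=\alpha_0(n)>0$ such that, at all regular points near $X$,
\begin{equation}\label{eq:model}
\lambda_1+\lambda_2\geq\alpha_0\kappa>0
\end{equation}
for the normal pointing out of the decreasing region. The next lemma lets us apply this to $\M$; compare \cite[Theorem 4.1]{DH}.

\begin{lemma}\label{lem:level}
We have $\tdisc=\infty$ and $\M=\{u=0\}$, and $u$ changes sign across $\M$ at every regular point.
\end{lemma}

\begin{proof}
The set $\Sing$ has codimension at least three in space-time, so its complement is simply connected. The regular part of $\M$ is a properly embedded hypersurface in this complement. Intersection numbers mod 2 therefore divide the complement of $\M$ into disjoint open sets $I$ and $E$, which lie on opposite sides of $\M$ at each regular point. At time zero, $I$ is the inside of $M$.

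For $0<a<1$, the set $\{u\geq a\}$ has positive distance from $\M$. By the comparison with spheres, each of its points is joined to time zero by chains in this set with arbitrarily small steps. Hence $\{u>0\}\subset I$, and likewise $\{u<0\}\subset E$.

Before time $\tdisc$, each zero of $u$ is a limit both of points with $u>0$ and of points with $u<0$, so it lies in $\M$. Thus, before $\tdisc$, the outer flow is $\M$, and $I=\{u>0\}$ and $E=\{u<0\}$. If $\tdisc$ were finite, the backward singularities of the outer flow at that time would be singularities of $\M$. This contradicts Theorem \ref{thm:chh}(i).
\end{proof}

\subsection{Overview of 2-convex surgery}
The material here is from \cite[\S1.3, \S2.1 and \S3.2]{HK}.

A flow has a \emph{strong $\delta$-neck} with centre $p$ and radius $s$ at time $t$ if, after translating $(p,t)$ to the origin and rescaling by $s^{-1}$, it is $\delta$-close in $C^{\lfloor1/\delta\rfloor}(B_{1/\delta}\times(-1,0])$ to a shrinking cylinder $\mathbb{S}^{n-1}\times\R$ of final radius one. The \emph{solid neck} is the region it encloses in $B(p,s/\delta)$ at time $t$. The \emph{central sphere} is the section of the neck by the hyperplane through $p$ orthogonal to the axis. Necks are \emph{disjoint} if their solid necks are. The centres of disjoint necks of radius $s$ are at least $s/(2\delta)$ apart.

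A \emph{standard cap} is a smooth convex domain that agrees with a solid half-cylinder of radius one outside a ball of radius $10$. As in \cite{HK}, we fix one with $\lambda_1+\lambda_2>0$, together with a large constant $\Gamma\geq10$. For small $\delta$, any strong $\delta$-neck can be \emph{replaced by a pair of standard caps} in the sense of \cite[Definition 2.4]{HK}. We use the following properties of this operation directly.
\begin{itemize}
\item It removes a subset of the solid neck lying in $B(p,5\Gamma s)$.
\item In $B(p,10\Gamma s)$ the result is $\delta'$-close, at scale $s$, to two disjoint standard caps at distance $\Gamma s$ from $p$. Here $\delta'\to0$ as $\delta\to0$.
\item It decreases the area by at least a fixed multiple of $s^n$.
\end{itemize}
By the second property there is $c_0>0$, independent of the small number $\delta$, such that the new hypersurface satisfies
\begin{equation}\label{eq:cap}
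\lambda_1+\lambda_2\geq\frac{c_0}{s}\quad\text{and}\quad\kappa\leq\frac{1}{c_0s}\qquad\text{in }B(p,6\Gamma s),
\end{equation}
for the normal pointing out of the caps. Points $y\notin B(p,10\Gamma s)$ contribute at most $1/(2\Gamma s)$ to $\kappa$ here.

An \emph{$(\alpha,\delta)$-flow} in an open set is a family of mean convex, $\alpha$-noncollapsed domains that move by mean curvature except at finitely many times. At those times, disjoint strong $\delta$-necks are replaced by caps and some components of the domain are discarded. All the necks have comparable radii.

\begin{theorem}[{\cite[Theorems 1.6, 1.8 and 1.10]{HK}}]\label{thm:hk}
Let $\delta\leq\bar\delta(\alpha)$. Let $(p,t)$ be a boundary point of an $(\alpha,\delta)$-flow with $H(p,t)\leq r^{-1}$.
\begin{enumerate}[(i)]
\item If the flow is defined in $P(p,t,r)$, then $|A|\leq C(\alpha)r^{-1}$ in $P(p,t,c(\alpha)r)$, where $c(\alpha)>0$.
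\item For every $\varepsilon>0$ there is $\eta=\eta(\alpha,\varepsilon)$ such that $\lambda_1(p,t)\geq-\varepsilon r^{-1}$ if the flow is defined in $P(p,t,\eta r)$.
\item For every $\Lambda<\infty$ there is $\eta=\eta(\alpha,\Lambda)$ with the following property. If the flow is defined in $P(p,t,\eta r)$, then $|\nabla^\ell A|\leq C_\ell(\alpha,\Lambda)r^{-1-\ell}$ in $P(p,t,\Lambda r)$, on the boundary of the component of the domain in $B(p,\Lambda r)$ that contains $p$.
\end{enumerate}
\end{theorem}

We also need the easiest case of the classification of ancient solutions \cite{BC1,BC2,ADS}, which is summarised in \cite[Theorem 1.2]{CHHW}.

\begin{theorem}\label{thm:ancient}
A smooth, ancient, noncollapsed, uniformly 2-convex flow of convex domains that contain a line is a static half-space or a shrinking round cylinder.
\end{theorem}

We now fix $\alpha\in(0,1)$ with $3\alpha\leq\alpha_0$ and $2\alpha\leq c_0^2$. We then fix $\bar\delta\leq1/(100\Gamma)$ so small that the above facts about necks, and Theorem \ref{thm:hk}, hold for all $\delta\leq\bar\delta$.

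\section{Definitions for Local Surgery}\label{sec:def}

Put $s=(n-1)/\hneck$, the radius of a cylinder with mean curvature $\hneck$.

\begin{defn}\label{def:flow}
A \emph{surgery} on a time slice $N_t$ of a flow has two steps.
\begin{enumerate}[(i)]
\item Finitely many disjoint strong $\delta$-necks of radius $s$, possibly none, are replaced by pairs of standard caps. The result is $N_t^\#$.
\item Some components of $N_t^\#$ on which $|H|>\hth$ everywhere are discarded. The result $N_t^+$ must satisfy $|H|<\htrig$.
\end{enumerate}
A \emph{$(\delta,\HH)$-flow} on $[0,T]$ is a family $\N=\{N_t\}$ of closed hypersurfaces with $N_0=M$ and $|H|\leq\htrig$. It is a smooth mean curvature flow except at the times $t<T$ when $\max|H|=\htrig$. There are finitely many such times. At each of them a surgery is performed on $N_t$, and the flow restarts from $N_t^+$.
\end{defn}

This includes the algorithm of \cite[Definition 1.17]{HK}, with any choice of necks and caps allowed there. We write $K_t$ for the compact region with boundary $N_t$.

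\begin{remark}\label{rem:weak}
The weak $(\boldsymbol\alpha,\delta,\HH)$-flows of \cite[\S3]{DH} follow the same algorithm, using minimal separating collections of necks, but with side conditions. An open neighbourhood $\Omega$ of $\Sing$ is fixed in advance, and this is where the parameters $\boldsymbol\alpha$ enter. Surgery is triggered only in $\Omega$ and may take place only in $\Omega$. It is permitted only while the flow is a $\delta$-graph over $\M$ in a fixed neighbourhood of $\partial\Omega$, which stays away from $\Sing$. As in \cite{DH}, a surgery that is triggered, permitted and possible is understood to be carried out. If the algorithm cannot proceed, the flow is continued as a Brakke flow.
\end{remark}

Surgery does not affect large balls.

\begin{lemma}\label{lem:balls}
An open ball of radius at least $2s$ that is disjoint from $N_t$ does not meet the sets removed from the solid necks. The compact region $D$ bounded by a discarded component contains no ball of radius $n/\hth$.
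\end{lemma}

\begin{proof}
If the ball met a removed set, so would a ball of radius exactly $2s$ inside it. This smaller ball would lie in $B(p,s/\delta)$ and miss $N_t$. It would therefore lie in the solid neck, which is too thin to contain it.

On $\partial D$ the mean curvature does not vanish, so $H>\hth$ for the outward normal. A largest ball in $D$, of radius $\rho$, touches $\partial D$ at a point where $H\leq n/\rho$. Hence $\rho<n/\hth$.
\end{proof}

By Lemma \ref{lem:level}, inequality \eqref{eq:model} holds near every $X\in\Sing$. Call $X$ \emph{inward} if it holds for the normal pointing out of $\{u\geq0\}$, and \emph{outward} if it holds for the opposite normal. Regular points accumulate at $X$, so the two cases exclude each other. Both conditions are open, so they split $\Sing$ into two compact sets.

Let $\Uin$ and $\Uout$ be the open $r$-neighbourhoods of these two sets, and put
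\[
U=\Uin\cup\Uout,\qquad V=\{X:\dist(X,\Sing)>r/2\}.
\]
We fix $r>0$ so small that $\overline\Uin$ and $\overline\Uout$ are disjoint and lie in $\{t>0\}$, and that \eqref{eq:model} holds at their regular points, for the corresponding normals. The open sets $U$ and $V$ cover space-time, and $\partial U$ misses $\Sing$. We also fix $Q<\infty$ such that
\begin{equation}\label{eq:Q}
\kappa<Q\quad\text{on the compact set }\M\cap\{\dist(\cdot,\Sing)\geq r/4\}.
\end{equation}

The \emph{local interior} $L_t$ of a flow with surgery is $K_t$ in $\overline\Uin$, and the closure of the complement of $K_t$ in $\overline\Uout$. In $\overline U$ we always use the normal pointing out of $L_t$.

\begin{defn}
A time slice $N_t$ is \emph{controlled} if
\[
\kappa\leq2Q\ \text{ in }V\qquad\text{and}\qquad\lambda_1+\lambda_2\geq\alpha\kappa\ \text{ in }U .
\]
A $(\delta,\HH)$-flow is controlled if all its time slices $N_t$ are.
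\end{defn}

From now on $\hth$ is assumed to be large in terms of $M$ and $\delta$.

\begin{lemma}\label{lem:surgery}
Suppose that a surgery is performed on a controlled time slice $N_t$. Then at each point of $N_t^\#$ or $N_t^+$ one of the following holds.
\begin{enumerate}[(a)]
\item The point lies in $B(p,6\Gamma s)$, where $p$ is the centre of one of the necks, and $\lambda_1+\lambda_2\geq2\alpha\kappa$ there.
\item The hypersurface and its normal are unchanged near the point, and $\kappa$ has not increased.
\end{enumerate}
Moreover, the local interiors of a controlled flow form an $(\alpha,\delta)$-flow in every parabolic ball contained in $U$.
\end{lemma}

\begin{proof}
Points of $N_t$ with $|H|>2nQ$ lie outside $V$, so within $r/2$ of $\Sing$. Since $\hth$ is large, Lemma \ref{lem:balls} shows that each solid neck, and each region $D$ bounded by a discarded component, lies in $\Uin$ or in $\Uout$. There the mean curvature vector points into $L_t$, so the solid necks are part of $L_t$.

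Consider $N_t^\#$ first. In the balls $B(p,6\Gamma s)$, (a) follows from \eqref{eq:cap}. At a point outside these balls, take the two tangent balls of radius $1/\kappa$. If this radius is less than $2s$, they miss every $B(p,5\Gamma s)$. Otherwise they miss the removed sets by Lemma \ref{lem:balls}. In both cases they remain empty, which gives (b).

In particular, in $U$ the mean curvature vector of $N_t^\#$ is nonzero and points into the local interior. On a closed connected hypersurface, a nowhere vanishing mean curvature vector points to the bounded side. So every component of $N_t^\#$ contained in $D$, including $\partial D$, has the local interior just inside it. If there were components other than $\partial D$, an outermost one would also have the local interior just outside it, which is impossible. Hence $D$ is a component of the local interior. Discarding it leaves the other normals unchanged and cannot increase $\kappa$. This proves the statement for $N_t^+$.

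We have seen that surgery replaces necks of the local interior and discards components of it, and that it preserves $\lambda_1+\lambda_2\geq\alpha\kappa$ in $U$. The last claim now follows from \eqref{eq:both}.
\end{proof}

\section{Barriers and Stability}\label{sec:stab}

The level sets of $u$ are barriers for every flow with surgery, whether or not it is controlled.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $\varepsilon=2n/\hth<1$. For every $(\delta,\HH)$-flow and every $t$, the set $\{u(\cdot,t)\geq\varepsilon\}$ lies in the interior of $K_t$, and $\{u(\cdot,t)\leq-\varepsilon\}$ is disjoint from $K_t$. In particular $|u|<\varepsilon$ on $\N$.
\end{lemma}

\begin{proof}
We show that $B(x,\varepsilon)\subset K_t$ whenever $u(x,t)\geq\varepsilon$. This is true at $t=0$. It says that all translates of $\{u(\cdot,t)\geq\varepsilon\}$ by less than $\varepsilon$ lie in $K_t$, so it is preserved between surgeries. At a surgery, Lemma \ref{lem:balls} shows that $B(x,\varepsilon)$ misses the sets removed from the necks, and lies outside the regions bounded by discarded components. It therefore stays on the same side of the hypersurface. The same argument applies to $\{u\leq-\varepsilon\}$ and the closure of the complement of $K_t$.
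\end{proof}

For controlled flows, this closeness is automatically smooth.

\begin{lemma}[Stability]\label{lem:stab}
Let $\N^j$ be controlled $(\delta,\HH_j)$-flows on $[0,t_j]$, with $\hth^j\to\infty$ and $t_j\to t$. Let $(x,t)$ be a regular point of $\M$. Then, in a fixed ball about $x$, the hypersurfaces $N^j_{t_j}$ converge smoothly with multiplicity one to $M_t$, and $K^j_{t_j}$ converges to $\{u(\cdot,t)\geq0\}$. If $x_j\in N^j_{t_j}$ and $x_j\to x$, then $\limsup\kappa(x_j)\leq\kappa(x)$.
\end{lemma}

\begin{proof}
For large $j$ the flows equal $\M$ on a fixed initial time interval, so we may assume $t>0$. We claim that there are $\rho>0$ and $C<\infty$ such that, for large $j$,
\begin{equation}\label{eq:kbound}
\kappa\leq C\quad\text{on }\N^j\cap P(x,t_j,\rho).
\end{equation}
If $(x,t)\in V$, this is part of being controlled. Otherwise $(x,t)\in U$. We treat $\Uin$; for $\Uout$, replace $u$ by $-u$.

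Choose a small closed ball $\overline B(y,d)$ that is tangent to $M_t$ at $x$ and otherwise lies in $\{u(\cdot,t)>0\}$. Let $q_j$ be a point of $N^j_{t_j}$ nearest to $y$. Since $u(\cdot,t)$ is negative at points arbitrarily close to $x$, Lemma \ref{lem:barrier} gives $q_j\to x$. The ball $B(y,|q_j-y|)$ lies in $K^j_{t_j}$, so $H(q_j)\leq2n/d$ for large $j$. By Lemma \ref{lem:surgery}, we can apply Theorem \ref{thm:hk}(i) at $(q_j,t_j)$. It bounds $|A|$ in a parabolic ball of fixed size. As $\alpha\kappa\leq\lambda_1+\lambda_2$ in $U$, we obtain \eqref{eq:kbound}.

For large $j$, it follows that no surgery affects $P(x,t_j,\rho/2)$. The interior estimates \cite{EH} then bound all derivatives of $A$ in a smaller parabolic ball. The bound on $\kappa$ keeps distinct sheets a definite distance apart. So, near $x$, every subsequence of $N^j_{t_j}$ has a further subsequence that converges smoothly with multiplicity one. By Lemma \ref{lem:barrier}, the limit lies in $\{u(\cdot,t)=0\}$ and separates $\{u(\cdot,t)>0\}$ from $\{u(\cdot,t)<0\}$. By Lemma \ref{lem:level}, it is $M_t$. Lemma \ref{lem:barrier} also identifies the limit of $K^j_{t_j}$.

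Finally, let $y_j$ almost attain the supremum defining $\kappa(x_j)$, and pass to a subsequence with $y_j\to y$. By Lemma \ref{lem:barrier}, $y\in M_t$. If $y\neq x$, the quotients converge to a quotient in the definition of $\kappa(x)$. If $y=x$, smooth convergence bounds their upper limit by $\max_i|\lambda_i(x)|\leq\kappa(x)$.
\end{proof}

We can now close the continuity argument.

\begin{prop}\label{prop:control}
If $\hth$ is large enough, then every $(\delta,\HH)$-flow is controlled.
\end{prop}

\begin{proof}
First, if $\hth$ is large enough, every \emph{controlled} flow satisfies
\begin{equation}\label{eq:better}
\kappa\leq Q\ \text{ where }\dist(\cdot,\Sing)\geq r/4,\qquad\lambda_1+\lambda_2\geq2\alpha\kappa\ \text{ in }\partial U .
\end{equation}
Otherwise there are counterexamples at points $(x_j,t_j)$, with $\hth^j\to\infty$. By Lemmas \ref{lem:barrier} and \ref{lem:level}, a subsequence of these points converges to a point of $\M$, which is regular. Lemma \ref{lem:stab} then contradicts \eqref{eq:Q} or \eqref{eq:model}, since $\alpha_0\geq3\alpha$.

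Now let $\N$ be any $(\delta,\HH)$-flow on $[0,T]$. Let $T'$ be the supremum of the times up to which it is controlled. Then $T'>0$, because $\N$ initially agrees with $\M$. As $U$ and $V$ are open, $\N$ is controlled on the closed interval $[0,T']$. Hence \eqref{eq:better} holds there.

We deduce that
\begin{equation}\label{eq:better2}
\kappa\leq Q\ \text{ in }\overline V,\qquad\lambda_1+\lambda_2\geq2\alpha\kappa\ \text{ in }\overline U
\end{equation}
for $t\leq T'$, both before and after each surgery. By \eqref{eq:better}, the surgery necks lie within $r/4$ of $\Sing$, so the balls $B(p,6\Gamma s)$ miss $\overline V$. The first inequality thus follows from \eqref{eq:better} and Lemma \ref{lem:surgery}(b). The second is vacuous at $t=0$ and holds in $\partial U$. It is preserved between surgeries by Lemma \ref{lem:mp}, and across surgeries by Lemma \ref{lem:surgery}.

If $T'<T$, the flow continues smoothly from $N_{T'}$ or $N_{T'}^+$. This hypersurface satisfies \eqref{eq:better2}, which is strictly stronger than being controlled and holds on closed sets. By continuity the flow stays controlled a little longer, contrary to the definition of $T'$. Hence $T'=T$.
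\end{proof}

\section{Existence and Convergence of the Flow with Surgery}\label{sec:exist}

It remains to find necks at the stopping times. Let $\N^j$ be $(\delta,\HH_j)$-flows on $[0,t_j]$ with $\hth^j\to\infty$, and let $z_j\in N^j_{t_j}$ be points with $|H|=\hneck^j$. Translate $(z_j,t_j)$ to the origin and rescale so that $s=1$.

By Proposition \ref{prop:control}, the points $(z_j,t_j)$ lie within $r/2$ of $\Sing$. So, by Lemma \ref{lem:surgery}, the rescaled local interiors $L^j_t$ form $(\alpha,\delta)$-flows in parabolic balls that exhaust $\R^{n+1}\times(-\infty,0]$. They decrease in time and contain the origin, and $H(0,0)=n-1$.

\begin{lemma}\label{lem:blowup}
After passing to a subsequence, there is a smooth closed convex domain $L$, with $H>0$ on $\partial L$, such that for every $R$ the component of the origin in $L^j_0\cap B_R$ converges smoothly to $L\cap B_R$. If $L$ contains a line, then the entire flows $L^j_t$ subconverge, locally smoothly in $\R^{n+1}\times(-\infty,0]$, to a shrinking solid cylinder of final radius one.
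\end{lemma}

\begin{proof}
By Theorem \ref{thm:hk}(iii), the component of the origin in $L_t^j\cap B_R$ has uniformly bounded curvature, with all derivatives, for $-R^2<t\leq0$. It also has bounded $\kappa$, by \eqref{eq:both}. Along any bounded sequence of times, before or after surgery, these components therefore subconverge smoothly as $j\to\infty$ and then $R\to\infty$. The limit is a connected domain. It has $\lambda_1\geq0$ by Theorem \ref{thm:hk}(ii), so it is convex. At time zero this defines $L$. If $H$ vanished somewhere on $\partial L$, noncollapsing would make $L$ a half-space, whereas $H(0)=n-1$.

Suppose that $L$ contains a line. Each of the above limits contains $L$, so by convexity it contains a line through each of its points. We claim that, for fixed $R$ and large $j$, no neck replacement modifies the component of the origin in $P(0,0,R)$. If one does, follow a path in this component from the origin until it first meets a removed set. This shows that after the surgery the component of the origin, in a fixed larger ball, contains a cap at bounded distance. But no line through a point near the tip of a cap stays in the cap in both directions. Passing to the limit at these surgery times gives a contradiction.

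The component of the origin is never discarded. So these components subconverge smoothly to a smooth ancient flow of convex domains containing a line. It is noncollapsed and uniformly 2-convex by \eqref{eq:both}. By Theorem \ref{thm:ancient} it is a shrinking cylinder, and its final radius is one because $H(0,0)=n-1$.

It remains to exclude other components. Given $R$, go back to a time at which the limiting cylinder contains $B_{2R}$. For large $j$, the component of the origin contains $B_R$ at that time. A point of $B_R$ that later lies outside this component has been crossed by its smoothly moving boundary. Since $H>0$, the point left $L^j_t$ at that moment. Since $L^j_t$ decreases, it never returns.
\end{proof}

A collection of necks \emph{separates} two subsets of $N_t$ if every path in $N_t$ between them meets one of the central spheres.

\begin{prop}\label{prop:necks}
There are $\hmin,\Theta<\infty$ with the following property. Let $\N$ be a $(\delta,\HH)$-flow on $[0,T]$, with $\hth>\hmin$ and $\HH>\Theta$. Then every maximal collection of disjoint strong $\delta$-necks of radius $s$ at time $T$ separates $\{|H|=\htrig\}$ from $\{|H|\leq\hth\}$.
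\end{prop}

\begin{proof}
Suppose not, and take counterexamples $\N^j$ for which $\hth^j$ and both ratios tend to infinity. Cut the final time slice along the central spheres. Some piece, a compact manifold with boundary, meets both sets. Let $\gamma_j$ be a shortest path between the two sets in this piece. It passes through a point $z_j$ with $|H|=\hneck^j$, and we apply Lemma \ref{lem:blowup} there.

After passing to a subsequence, the central spheres on the component of the origin converge to a locally finite family of spheres in $\partial L$. The family may be empty, and each member is the central sphere of a $\delta$-neck. The rescaled mean curvature tends to zero at one end of $\gamma_j$ and to infinity at the other, while $0<H<\infty$ on $\partial L$. So both ends escape to infinity. Hence $\gamma_j$ subconverges to a unit speed curve $\gamma:\R\to\Sigma$, where $\Sigma$ is one of the closed pieces into which the spheres cut $\partial L$. This curve minimises length in $\Sigma$ between any two of its points. In particular, $|\gamma(\tau)|\to\infty$ as $\tau\to\pm\infty$.

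\smallskip
\emph{Case 1: there are no limit spheres.} Then $\gamma$ is a geodesic line in $\partial L$, which has nonnegative sectional curvature. By the splitting theorem \cite{CG}, $\partial L$ is isometric to a product with $\R$. By the Gauss equation, its second fundamental form is nowhere positive definite. A smooth closed convex domain without lines has a boundary point with positive definite second fundamental form, so $L$ contains a line.

By Lemma \ref{lem:blowup}, for large $j$ there is a strong $\delta$-neck of radius one through $z_j$, and there are no other components nearby. As there are no limit spheres, the distance from $z_j$ to the necks of the collection tends to infinity. The new neck can therefore be added to the collection, which contradicts maximality.

\smallskip
\emph{Case 2: some limit sphere bounds $\Sigma$.} Let $o$ be the centre of its neck, and let $e$ be the unit vector along the axis that points towards $\Sigma$. Put $h(x)=\langle x-o,e\rangle$. If $x\in L$, then the segment from $o$ to $x$ lies in $L$, so it runs inside the neck until it leaves $B(o,1/\delta)$. Hence
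\begin{equation}\label{eq:cone}
\angle(x-o,e)\leq5\delta\qquad\text{for all }x\in L\text{ with }h(x)\geq0\text{ and }|x-o|\geq1/(2\delta).
\end{equation}
In particular the sphere is all of $\partial L\cap\{h=0\}$, and $h\geq0$ on $\Sigma$.

Suppose that a second sphere bounds $\Sigma$, with centre $o'$ and axis vector $e'$. By \eqref{eq:cone}, $e$ is nearly parallel to $o'-o$, and $e'$ is nearly parallel to $o-o'$. Outside a bounded set, $\Sigma$ then lies in two narrow cones pointing in nearly opposite directions. So $\Sigma$ is bounded, which is impossible because it contains $\gamma$. Thus $\Sigma=\partial L\cap\{h\geq0\}$.

By \eqref{eq:cone}, $h\to\infty$ along both ends of $\gamma$. For large $R$, the two ends meet $\{h=R\}$ at points whose distance along $\gamma$ is at least $2R-2h(\gamma(0))$. On the other hand, $\Sigma\cap\{h=R\}$ is the boundary of an $n$-dimensional convex body of diameter at most $12\delta R$, again by \eqref{eq:cone}. Since $n\geq2$, the two points can be joined in this boundary by a path of length at most $12\pi\delta R<R$. For large $R$ this contradicts the minimality of $\gamma$.
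\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Choose $\hmin$ and $\Theta$ so that Propositions \ref{prop:control} and \ref{prop:necks} apply. By \eqref{eq:cap}, we may also assume that $\hth<|H|<\htrig$ on the surgery regions $B(p,6\Gamma s)$, both before and after the caps are glued in.

By Proposition \ref{prop:control} and \eqref{eq:both}, every $(\delta,\HH)$-flow satisfies
\[
|A|\leq\sqrt n\,\kappa\leq\sqrt n\,\max\{2Q,\htrig/\alpha\}.
\]
So no singularity forms before the next stopping time. A nonempty closed hypersurface cannot flow smoothly for ever, so a stopping time is reached unless the flow has vanished.

At a stopping time, take a maximal collection of disjoint strong $\delta$-necks of radius $s$. It is finite, and it separates by Proposition \ref{prop:necks}. Pass to a minimal separating subcollection and replace these necks by caps. Every component that contains a point with $|H|=\htrig$ now has $|H|>\hth$ everywhere. Discard all components with $|H|>\hth$ everywhere. What remains has $|H|<\htrig$, so this is a surgery and the flow continues. By minimality, each neck lies between a piece meeting $\{|H|=\htrig\}$ and a piece meeting $\{|H|\leq\hth\}$. Thus exactly one of its two caps is discarded, as required in \cite{HK,DH}.

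Now consider any continuation. Area never increases, and each neck replacement decreases it by a fixed multiple of $s^n$. So only finitely many necks are replaced. Each replacement adds at most one component, and each surgery discards at least one. Hence there are only finitely many surgeries. After the last one the hypersurface is empty, since otherwise there would be another stopping time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Lemma \ref{lem:barrier}, the flows lie in the compact sets $\{|u|\leq2n/\hth\}$. These shrink to $\M$ by Lemma \ref{lem:level}. By Proposition \ref{prop:control}, Lemma \ref{lem:stab} applies at every regular point and along every sequence of times. So, on each compact set disjoint from $\Sing$, the curvature is bounded as $\hth\to\infty$, there are eventually no surgeries, and the convergence is smooth with multiplicity one. The regular points are dense in $\M$, so Hausdorff convergence follows.
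\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
Let $\Omega$ be as in Remark \ref{rem:weak}. By Theorems \ref{thm:exist} and \ref{thm:conv}, we can enlarge $\hmin$ so that every $(\delta,\HH)$-flow has the following properties. Its points with $|H|\geq\hth$ and its surgeries lie in $\Omega$, and it is a $\delta$-graph over $\M$ in the prescribed neighbourhood of $\partial\Omega$.

Suppose that a weak flow agrees with a $(\delta,\HH)$-flow up to the start of one of its smooth stages, as it does at time zero. Then it stays smooth until $|H|$ reaches $\htrig$, and this happens in $\Omega$. At that time the side conditions hold, and Theorem \ref{thm:exist} provides the necks, so a surgery is carried out. By induction, the weak flow is a $(\delta,\HH)$-flow throughout. It therefore satisfies $|H|\leq\htrig$, and it vanishes in finite time by Theorem \ref{thm:exist}.
\end{proof}

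\end{document}
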